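\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Cell}{C_{\mathrm{ell}}}
\newcommand{\tr}{\operatorname{tr}}
\title[Optimal time accumulations]{Optimal time accumulations in long time $L^\infty(L^2)$\\ a posteriori error estimates for parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A posteriori estimates for the $L^\infty(0,T;L^2(\Omega))$ error of fully discrete parabolic problems are derived in which the residuals accumulate through time in the best possible way. The optimal accumulation is the size of the smallest ellipsoid containing the exponential moving averages of the residual. It enters the estimate with constant one, and can be evaluated to any tolerance with storage independent of the simulation length. It recovers both Sutton's family of $L^p$-type estimates and the logarithmic duality estimates, and can be smaller than all of them by an arbitrarily large factor. For every prescribed residual history, the estimate is attained up to an absolute constant by backward Euler and Crank--Nicolson discretisations of the heat equation with bilinear elements. A variant holds, uniformly in $T$, for coefficients which are only measurable in time.
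\end{abstract}
\maketitle

\section{Introduction}
A simulation of a parabolic problem leaves a residual on each time step. To estimate the error one must measure these residuals in space, and then combine the measurements from different times. The first task is delegated to the theory of elliptic problems. The second determines whether the estimate is still useful at the end of a long simulation.

For the $L^\infty(0,T;L^2(\Omega))$ error there are two established approaches. The duality estimates of Eriksson and Johnson~\cite{EJ}, refined by Lakkis, Makridakis and Pryer~\cite{LMP}, accumulate the residuals themselves, at the price of a logarithm of the time step. Energy estimates based on the elliptic reconstruction of Makridakis and Nochetto~\cite{MN}, such as those of~\cite{LM,BKM}, avoid the logarithm but involve the time derivative of the elliptic residual. Sutton~\cite[Theorem~4.11]{Sut} showed that the terms of the energy estimates may be accumulated in $L^p(0,t)$ norms, with $p$ as large as $\infty$ and with coefficients which are bounded in $t$. Neither approach is always better than the other, and it is natural to ask what the best accumulation is.

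Theorems~\ref{thm:main} and~\ref{thm:optimal} answer this question. We regard the residual as a vector in a Hilbert space, form its exponential moving averages at all admissible decay rates, and enclose them in an ellipsoid of least trace. For time-independent coefficients, the square root of this trace bounds the corresponding part of the error with constant one. The earlier accumulations correspond to particular choices of ellipsoid. Conversely, we construct finite element computations with prescribed inner products between the residuals at all pairs of times, whose error is at least a fixed fraction of the new estimate. Thus no reliable estimator built from norms of the residuals, or of their differences, derivatives or averages in time, can improve on ours by more than an absolute factor for any history.

The second part of Theorem~\ref{thm:main} concerns time-dependent coefficients. These are admitted in the model problem of~\cite{Sut}, although the analysis there treats the bilinear form as fixed. We show that the estimate survives without any regularity in time if a modulus is placed inside the averages.

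The functional which measures the ellipsoid, and its dual description, are known from the theory of factorisation norms; see Nikolov and Tang~\cite{NT} and the references there. To our knowledge they have not been used for time accumulations before. The time-dependent case also needs a smoothing estimate on convex polytopes, which we deduce from the Schauder theory of~\cite{Lie,DZ}. Related second derivative estimates in wedges and simple convex polytopes were proved in~\cite{KN,DK}.

Sections~\ref{sec:model} and~\ref{sec:fem} describe the problem and its discretisation. The estimates are proved in Section~\ref{sec:apost}. Section~\ref{sec:behaviour} compares them with earlier ones, proves their optimality and explains their evaluation, and Section~\ref{sec:conclusions} concludes.

\section{Model problem}\label{sec:model}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded convex polytope. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\Omega)$, or of another Hilbert space when this is clear from the context, and $\norm\cdot_k$ for the norm of $H^k(\Omega)$. Given $u_0\in L^2(\Omega)$ and $f\in L^\infty(0,T;L^2(\Omega))$, let $u$ be the weak solution of
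\[
u_t+Lu=f,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,\qquad\text{where } Lv=-\nabla\cdot(A\nabla v)+\mu v .
\]
Here $A$ is symmetric and uniformly positive definite, $\mu\ge0$, and one of the following holds.
\begin{itemize}
\item[(H1)] $A$ and $\mu$ are independent of time, $A$ is Lipschitz, and $\mu\in L^2(\Omega)$.
\item[(H2)] $A$ and $\mu$ are measurable in $(x,t)$, and $A$, $\nabla A$ and $\mu$ are bounded in $C^\gamma(\overline\Omega)$ uniformly in time, for some $\gamma\in(0,\frac34]$.
\end{itemize}
Put $a(v,w)=(A\nabla v,\nabla w)+(\mu v,w)$ and $\tn v^2=a(v,v)$. Fix $\alpha>0$ such that $\tn v^2\ge\alpha\norm v^2$ on $H^1_0(\Omega)$ at all times.

Under (H1), the maximum principle and elliptic regularity on convex domains~\cite{Gri} give $\norm v_2\le C\norm{Lv}$. In this case $(\psi_k)$ denotes an orthonormal basis of eigenfunctions of $L$, with eigenvalues $\lambda_k$. We let $\Sigma\subset[\alpha,\infty)$ be any set containing all the $\lambda_k$. The default choice $\Sigma=[\alpha,\infty)$ requires no further spectral information.

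Constants $C$ may depend on $\Omega$, $\alpha$, the above bounds for the coefficients, the polynomial degree and the shape regularity of the mesh. They never depend on $T$, the time steps or the mesh size.

\section{Finite element discretisation}\label{sec:fem}
\subsection{Discrete function space}
Let $\mathcal T$ be a conforming shape-regular mesh of simplices or parallelepipeds, with interior faces $\mathcal S$, and let $h$ denote the diameter of an element or face. Let $V_h\subset H^1_0(\Omega)$ be the Lagrange finite element space of a fixed degree, and $P$ the $L^2(\Omega)$ projection onto it. Define $L_h:V_h\to V_h$ by $(L_hw,v)=a(w,v)$ for $v\in V_h$. The Scott--Zhang interpolant $\cI$ of~\cite{SZ} satisfies
\begin{equation}\label{eq:interp}
\norm{h^{-2}(v-\cI v)}+\norm{h^{-3/2}(v-\cI v)}_{L^2(\mathcal S)}\le C\norm{D^2v}\qquad\text{for }v\in H^2(\Omega)\cap H^1_0(\Omega),
\end{equation}
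and $\max\{\norm{h^{-1}(v-\cI v)},\tn{\cI v}\}\le C_{\cI}\tn v$ for $v\in H^1_0(\Omega)$. Under (H1) we put
\[
\norm g_*^2=2C_{\cI}^2\big(\norm{hg}^2+\tn{L_h^{-1}Pg}^2\big).
\]
This norm comes from an inner product. Since $(g,v)=(g,v-\cI v)+a(L_h^{-1}Pg,\cI v)$, we have
\begin{equation}\label{eq:star}
(g,v)\le\norm g_*\tn v\qquad\text{for }g\in L^2(\Omega),\ v\in H^1_0(\Omega).
\end{equation}
Under (H2) we form the same norm with the Laplacian, and scale it so that~\eqref{eq:star} holds at all times.

\subsection{Discrete numerical schemes}
Let $0=t^0<\dots<t^N=T$, with arbitrary steps $\tau_n=t^n-t^{n-1}$. The discrete solution $U:[0,T]\to V_h$ is continuous and linear on each step, with nodal values $U^n$, where $U^0$ approximates $u_0$. It satisfies
\begin{equation}\label{eq:scheme}
U_t+L_hU=Pf
\end{equation}
at one \emph{collocation time} in each step. This is $t^n$ for the backward Euler scheme, and the midpoint $t^{n-1/2}$ for the Crank--Nicolson scheme. Piecewise continuous functions of time are taken to be left continuous. For data which are only measurable in time, one uses the averaged schemes
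\begin{equation}\label{eq:averaged}
U^n-U^{n-1}=\int_{t^{n-1}}^{t^n}(Pf-L_hw)\,ds,
\end{equation}
with $w=U^n$ and $w=U$, respectively.

\section{A posteriori error estimation}\label{sec:apost}
Section~\ref{sec:erroreq} gives an error equation in which the residuals are kept as vectors. Section~\ref{sec:acc} introduces the accumulations. Section~\ref{sec:dual} supplies the stability estimates needed under (H2), and Section~\ref{sec:final} assembles the results.

\subsection{Error equations}\label{sec:erroreq}
\begin{definition}[Residual splitting]
A \emph{splitting} consists of a Lipschitz function $W:[0,T]\to V_h$ with $W(0)=U^0$, and bounded measurable functions $w:[0,T]\to V_h$ and $g,r_0,r_*:[0,T]\to L^2(\Omega)$, such that
\[
f-W_t=g+r_0+r_*\qquad\text{and}\qquad Pg=L_hw .
\]
\end{definition}
The \emph{basic splitting}, which is available for any scheme, is
\[
W=w=U,\qquad g=L_hU+f-Pf,\qquad r_0=Pf-U_t-L_hU,\qquad r_*=0 .
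\]
For~\eqref{eq:averaged} one may also take $w$ from the scheme, $W(t)=U^0+\int_0^t(Pf-L_hw)\,ds$, $g=f-W_t$ and $r_0=r_*=0$. This $W$ agrees with $U$ at the nodes, and is a time reconstruction in the sense of~\cite{AMN}.

In every splitting, $w$ is the Galerkin approximation of its elliptic reconstruction $L^{-1}g$. Let $L_{\mathcal T}$ denote $L$ applied elementwise, and $[\,\cdot\,]$ the normal jump. In $L^2(\Omega)\times L^2(\mathcal S)$, define
\[
E=\Cell\big(h^2(g-L_{\mathcal T}w),\,-h^{3/2}[A\nabla w]\big),\qquad
Sv=\Cell^{-1}\big(h^{-2}(v-\cI v),\,h^{-3/2}(v-\cI v)\big).
\]
Galerkin orthogonality and integration by parts give
\begin{equation}\label{eq:rep}
(g,v)-a(w,v)=(E,Sv).
\end{equation}
By~\eqref{eq:interp} we may fix $\Cell$ so that $\norm{Sv}\le\norm{Lv}$ under (H1), or $\norm{Sv}\le\norm{\Delta v}$ under (H2). Thus $\norm E$ is the usual residual estimator of the elliptic $L^2(\Omega)$ error. The error $e=u-W$ satisfies
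\begin{equation}\label{eq:error}
\langle e_t,v\rangle+a(e,v)=(E,Sv)+(w-W,Lv)+(r_0+r_*,v)\qquad\text{for }v\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}

\subsection{Time accumulations}\label{sec:acc}
Let $X$ be a real separable Hilbert space.

\begin{definition}[Ellipsoidal radius]
For $\mathsf n:X\to[0,\infty]$, let $\Gamma(\mathsf n)^2\in[0,\infty]$ be the infimum of $\tr M$ over the symmetric positive semidefinite operators $M$ with
\[
\mathsf n(v)^2\le(Mv,v)\qquad\text{for all }v\in X .
\]
For a set $Y\subset X$, put $\Gamma(Y)=\Gamma\big(\sup_{y\in Y}|(y,\cdot)|\big)$.
\end{definition}
Thus $\Gamma(Y)^2$ is the least sum of squared semi-axes of a centred ellipsoid containing $Y$. The functional $\Gamma$ is monotone and homogeneous, and
\begin{equation}\label{eq:rules}
\Gamma(\mathsf n_1+\mathsf n_2)\le\Gamma(\mathsf n_1)+\Gamma(\mathsf n_2),\qquad
\Gamma\big(\sup_j\mathsf n_j\big)^2\le\sum_j\Gamma(\mathsf n_j)^2,\qquad
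\Gamma\Big(\int|(y(s),\cdot)|\,ds\Big)\le\int\norm{y(s)}\,ds .
\end{equation}
For the first rule, take $M=M_1/\kappa+M_2/(1-\kappa)$ and optimise over $\kappa\in(0,1)$. For the second, take $M=\sum M_j$. For the third, which also holds for sums, take $M=(\int\norm y)\int y\otimes y/\norm y$ and use the Cauchy--Schwarz inequality.

\begin{definition}[Time accumulations]
A \emph{history} is a bounded measurable function $F:[0,T]\to X$. Write $F_\lambda(t)=\int_0^te^{-\lambda(t-s)}F(s)\,ds$ and $\alpha_j=4^j\alpha$. For $\theta\in\{0,\frac12,1\}$, define
\begin{align*}
\cA_\theta[F](t)&=\Gamma\big(\{\lambda^\theta F_\lambda(t):\lambda\in\Sigma\}\big),\\
\cB[F](t)&=\Gamma\Big(\sup_{\lambda\ge\alpha}\lambda\int_0^te^{-\lambda(t-s)}|(F(s),\cdot)|\,ds\Big),\\
\cC[F](t)&=\Big(\sum_{j\ge0}\Big(\alpha_j\int_0^te^{-\alpha_j(t-s)}\norm{F(s)}\,ds\Big)^2\Big)^{1/2}.
\end{align*}
\end{definition}
These quantities are subadditive in $F$. They are invariant under isometries, and so depend only on the \emph{Gram function} $(s,s')\mapsto(F(s),F(s'))$. The last depends only on the norms $\norm{F(s)}$.

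Call $(\phi_k)\subset X$ a \emph{Bessel family} if $\sum_k(v,\phi_k)^2\le\norm v^2$ for all $v\in X$. The next lemma is a form of the duality in~\cite{NT}; we include a proof.

\begin{lemma}[Dual formula]\label{lem:dual}
For $Y\subset X$,
\[
\Gamma(Y)^2=\sup\sum_{k=1}^n(y_k,\phi_k)^2,
\]
where the supremum is over all $n$, all $y_1,\dots,y_n\in Y$ and all Bessel families. It is unchanged if the $y_k$ are required to be distinct.
\end{lemma}
\begin{proof}
If $M$ is admissible for $Y$, then $\sum(y_k,\phi_k)^2\le\sum(M\phi_k,\phi_k)\le\tr M$. It remains to show that $\Gamma(Y)\le b$, where $b^2$ is the supremum over distinct points, assumed finite.

First let $Y=\{y_1,\dots,y_n\}$, and work in its span. For $\varepsilon>0$, choose a probability vector $\omega$ maximising the trace of
\[
D=\Big(\varepsilon I+\sum_k\omega_k\,y_k\otimes y_k\Big)^{1/2}.
\]
The derivative of $\tr D$ with respect to $\omega_k$ is $\frac12(D^{-1}y_k,y_k)$, so maximality gives
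\[
(D^{-1}y_k,y_k)\le\kappa:=\sum_i\omega_i(D^{-1}y_i,y_i)\qquad\text{for all }k .
\]
Hence $M=\kappa D$ is admissible. Also $\tr D=\kappa+\varepsilon\tr D^{-1}\le\kappa+n\sqrt\varepsilon$. The vectors $\phi_k=\sqrt{\omega_k}D^{-1}y_k$ satisfy $\sum\phi_k\otimes\phi_k=I-\varepsilon D^{-2}$, so they form a Bessel family. By Jensen's inequality, $b^2\ge\sum\omega_k(D^{-1}y_k,y_k)^2\ge\kappa^2$. Thus $\Gamma(Y)^2\le b(b+n\sqrt\varepsilon)$, and we let $\varepsilon\to0$.

In general, choose $M_n$ admissible for the first $n$ terms of a dense sequence in $Y$, with $\tr M_n\le b^2+1/n$. A subsequence converges in the weak operator topology. Its limit is admissible for $Y$, and has trace at most $b^2$ by Fatou's lemma.
\end{proof}

\begin{lemma}[Explicit bounds for the accumulations]\label{lem:bounds}
For every history $F$ and every $t\in[0,T]$:
\begin{itemize}
\item[(i)] $\cA_0[F](t)\le\int_0^te^{-\alpha(t-s)}\norm F\,ds$ and $\cA_{1/2}[F](t)^2\le\int_0^te^{-\alpha(t-s)}\norm F^2\,ds$;
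\item[(ii)] $\cA_1[F](t)\le\cB[F](t)\le4\,\cC[F](t)$;
\item[(iii)] $\cB[F](t)\le\norm{F(t)}+\int_0^te^{-\alpha(t-s)}\norm{F'}\,ds$ if $F$ is absolutely continuous;
\item[(iv)] $\cB[F](t)\le\Gamma(F([0,t]))$, and this is at most $\sqrt m\sup_{[0,t]}\norm F$ if the values of $F$ span $m$ dimensions.
\end{itemize}
\end{lemma}
\begin{proof}
The first bound in (i) follows from the third rule in~\eqref{eq:rules}. For the second, the Cauchy--Schwarz inequality gives $\lambda(F_\lambda,v)^2\le\int_0^te^{-\alpha(t-s)}(F,v)^2\,ds$, so $M=\int_0^te^{-\alpha(t-s)}F\otimes F\,ds$ is admissible.

The first bound in (ii) is monotonicity. The second follows from~\eqref{eq:rules}, since $\lambda e^{-\lambda\sigma}\le4\alpha_je^{-\alpha_j\sigma}$ for $\alpha_j\le\lambda\le\alpha_{j+1}$.

For (iii), insert $|(F(s),v)|\le|(F(t),v)|+\int_s^t|(F',v)|$ and exchange the integrals to obtain
\[
\lambda\int_0^te^{-\lambda(t-s)}|(F,v)|\,ds\le|(F(t),v)|+\int_0^te^{-\alpha(t-s)}|(F',v)|\,ds .
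\]
Now apply~\eqref{eq:rules}. The left-hand side is also at most $\sup_s|(F(s),v)|$. This gives (iv), where for the last claim $M$ is a multiple of the projection onto the span.
\end{proof}

\subsection{Estimates for the dual problem}\label{sec:dual}
In this subsection we assume (H2). Write $Q_R(x)=(\Omega\cap B_R(x))\times(-R^2,0]$. On a ball or cylinder $D$ of radius $R$, put $|v|_{\beta,D}=\sup_D|v|+R^\beta[v]_{\beta,D}$, where the H\"older seminorm on cylinders is the parabolic one.

We use the following interior and flat boundary Schauder estimate, which needs no regularity in time; see~\cite{DZ} and the earlier work~\cite{Lie}. Let $0<\beta<1$, $R\le1$ and $x\in\Omega$, and suppose that $\Omega\cap B_R(x)$ is a ball or the intersection of a ball with a half-space. Let $v$ be a weak solution of $v_\sigma-\nabla\cdot(A\nabla v)+cv=\nabla\cdot G$ in $Q_R(x)$ which vanishes on $\partial\Omega$. Then
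\begin{equation}\label{eq:schauder}
R^{-1}\sup_{Q_{R/2}(x)}|v|+|\nabla v|_{\beta,Q_{R/2}(x)}\le C\Big(R^{-2-d/2}\norm v_{L^2(Q_R(x))}+\sup_\sigma|G(\sigma)|_{\beta,\Omega\cap B_R(x)}\Big).
\end{equation}
Here $C$ depends only on $d$, $\beta$, the ellipticity, $\sup|c|$ and the $C^\beta$ norm of $A$ in space.

\begin{lemma}[Smoothing without time regularity]\label{lem:smooth}
There is $\nu\in(0,\min\{\gamma,\frac14\})$ such that, for $0<\varsigma\le1/\alpha$, every weak solution of $z_\sigma+Lz=0$ on $(\sigma_0-\varsigma,\sigma_0]$ with zero boundary values satisfies
\[
\varsigma^{1/2}\norm{z(\sigma_0)}_1+\varsigma^{1+\nu/2}\norm{z(\sigma_0)}_{2+\nu}\le C\Big(\int_{\sigma_0-\varsigma}^{\sigma_0}\norm z_1^2\,d\sigma\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $\varsigma=36r^2$. Rescale space by $r$ and time by $r^2$, and translate, so that the time interval is $(-36,0]$. We keep the same notation. The normals of the faces are unchanged, the distances between parallel faces are bounded below, and $\nabla A$ and $\mu$ now have $C^\gamma$ norms at most $Cr\le C$.

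Let $\ell_i$ be the distance to the hyperplane of the $i$th face, which is affine on $\Omega$. Let $\delta(x)\le\rho(x)$ be the two smallest of the numbers $\min\{1,\ell_i(x)\}$, and set
\[
H(x)=|\nabla z(x,0)|+|D^2z(\cdot,0)|_{\gamma,B_{\delta(x)/4}(x)} .
\]
Fix $x_0\in\partial\Omega$ and let $m=\sup_{Q_5(x_0)}|z|$. The extension of $|z|$ by zero is a subsolution, and by convexity it vanishes on half of $B_6(x_0)$. Local boundedness~\cite[Chapter~III]{LSU} and the Friedrichs inequality therefore give
\begin{equation}\label{eq:m}
m\le C\norm z_{L^2(Q_6(x_0))}\le C\norm{\nabla z}_{L^2(Q_6(x_0))}.
\end{equation}

\emph{Step 1: decay at the edges.} We claim that, for some fixed $\varepsilon\in(0,\frac34]$,
\begin{equation}\label{eq:edge}
|z|\le Cm(\ell_i+\ell_j)^{1+\varepsilon}\qquad\text{on }Q_3(x_0),\text{ for all }i\ne j .
\end{equation}
For parallel faces this is trivial. Otherwise let $|\ell|=(\ell_i^2+\ell_j^2)^{1/2}$ and $\varphi=2(\ell_i+\ell_j)-|\ell|$, which is comparable to $\ell_i+\ell_j$. Then $|\nabla\varphi|\le C$ and $D^2\varphi=-|\ell|^{-1}\xi\otimes\xi$, where $\xi=(\ell_j\nabla\ell_i-\ell_i\nabla\ell_j)/|\ell|$. Linear independence of the normals bounds $|\xi|$ below. Hence
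\[
-\nabla\cdot(A\nabla\varphi^{1+\varepsilon})\ge(c-C\varepsilon-C\varphi)\varphi^{\varepsilon-1}\qquad\text{in }\Omega,
\]
with $c>0$. Given $(y,\sigma_1)\in Q_3(x_0)$, let $y^*$ be the projection of $y$ onto $\{\ell_i=\ell_j=0\}$, so that $|y-y^*|\le C\varphi(y)$. If $\varepsilon$ and $R\le1$ are fixed sufficiently small, then
\[
Z(x,\sigma)=\varphi(x)^{1+\varepsilon}+|x-y^*|^2+\sigma_1-\sigma
\]
satisfies $Z_\sigma+LZ\ge\frac c2\varphi^{\varepsilon-1}-C\ge0$ in $(\Omega\cap B_R(y^*))\times(\sigma_1-R^2,\sigma_1]$. If $|y-y^*|\ge R$, then~\eqref{eq:edge} is trivial at $y$. Otherwise this cylinder lies in $Q_5(x_0)$, and $|z|\le mR^{-2}Z$ on its parabolic boundary. The maximum principle gives~\eqref{eq:edge} at $(y,\sigma_1)$.

\emph{Step 2: derivatives near the boundary.} Let $x\in\Omega\cap B_2(x_0)$, $\delta=\delta(x)$ and $\rho=\rho(x)$. The ball $B_\rho(x)$ meets at most one of the hyperplanes, and~\eqref{eq:edge} gives $|z|\le Cm\rho^{1+\varepsilon}$ on $Q_\rho(x)$. By~\eqref{eq:schauder},
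\[
|\nabla z|_{3/4,Q_{\rho/2}(x)}\le Cm\rho^\varepsilon .
\]
By difference quotients, $v=\partial_kz-\partial_kz(x,0)$ is a weak solution in the interior cylinder $Q_{\delta/2}(x)$ of
\begin{equation}\label{eq:diff}
v_\sigma-\nabla\cdot(A\nabla v)=\nabla\cdot G,\qquad G=(\partial_kA)\nabla z-\mu z\mathbf e_k .
\end{equation}
There $|v|\le Cm\delta^{3/4}\rho^{\varepsilon-3/4}$ and $|G(\sigma)|_{\gamma,B_{\delta/2}(x)}\le Cm$. A second use of~\eqref{eq:schauder} gives
\[
H(x)\le Cm\,\delta^{-1/4}\rho^{\varepsilon-3/4}.
\]
Fix $0<\nu<\min\{\varepsilon,\gamma,\frac14\}$. Then the integral of $\delta^{-1/2-2\nu}\rho^{2\varepsilon-3/2}$ over $\Omega\cap B_2(x_0)$ is bounded by a constant. Where $\rho$ is bounded below, this follows from $\nu<\frac14$. Where $\rho$ is small, the two nearest hyperplanes are not parallel. For each such pair we use $\delta$ and $\rho$ as coordinates, and obtain the bound
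\[
C\int_0^1\!\int_0^\rho\delta^{-1/2-2\nu}\rho^{2\varepsilon-3/2}\,d\delta\,d\rho\le C\int_0^1\rho^{2\varepsilon-2\nu-1}\,d\rho<\infty .
\]
Consequently $\int_{\Omega\cap B_2(x_0)}H^2\delta^{-2\nu}\,dx\le Cm^2$.

\emph{Step 3: summation.} If $\delta(x)=1$, then~\eqref{eq:schauder} for $z$ gives $|G(\sigma)|_{\gamma,B_{1/2}(x)}\le Cr\norm z_{L^2(Q_1(x))}$ for $\sigma>-\frac14$. Applying~\eqref{eq:schauder} to~\eqref{eq:diff} with $v=\partial_kz$, we find
\[
H(x)\le C\big(\norm{\nabla z}_{L^2(Q_1(x))}+r\norm z_{L^2(Q_1(x))}\big).
\]
The set $\{\delta<1\}$ is covered by the balls $B_2(x_0)$, with $x_0$ in a maximal $1$-separated subset of $\partial\Omega$, and the balls $B_6(x_0)$ have bounded overlap. Together with Step~2 and~\eqref{eq:m}, this yields
\[
\int_\Omega H^2\delta^{-2\nu}\,dx\le C\int_{-36}^0\big(\norm{\nabla z}^2+r^2\norm z^2\big)\,d\sigma .
\]
Up to a constant, the left-hand side bounds $\norm{\nabla z(0)}^2$, $\norm{D^2z(0)}^2$ and
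\[
\int_\Omega\int_\Omega\frac{|D^2z(x,0)-D^2z(y,0)|^2}{|x-y|^{d+2\nu}}\,dy\,dx .
\]
Indeed, for $|x-y|<\delta(x)/4$ we use the H\"older bound contained in $H$, and $\nu<\gamma$. The remaining pairs also satisfy $|x-y|\ge\delta(y)/5$, and for these we integrate the two values of $|D^2z|^2$ separately. Undoing the scaling completes the proof.
\end{proof}

We next integrate in time on each frequency band separately, in the manner of Chemin and Lerner~\cite{CL}. The Gaussian averaging below is the usual proof of the little Grothendieck inequality. Partition $(0,\infty)$ into
\[
J_0=\big(\tfrac1{4\alpha},\infty\big),\qquad J_j=\big(\tfrac1{4\alpha_j},\tfrac1{\alpha_j}\big]\quad(j\ge1).
\]

\begin{lemma}[Stability of the dual problem]\label{lem:stab}
Let $z$ solve $z_\sigma+L(t-\sigma)z=0$ on $(0,t]$, with zero boundary values and $\norm{z(0)}=1$. Then
\begin{equation}\label{eq:energy}
\norm{z(\sigma)}\le e^{-\alpha\sigma},\qquad\int_0^te^{\alpha\sigma}\tn z^2\,d\sigma\le1 .
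\end{equation}
Moreover, let $\zeta=\Delta z$ or $\zeta=L(t-\sigma)z$. For every history $F$ and every linear contraction $\mathcal K:L^2(\Omega)\to X$,
\[
\int_0^t\big|(F(t-\sigma),\mathcal K\zeta(\sigma))\big|\,d\sigma\le C\,\cB[F](t).
\]
\end{lemma}
\begin{proof}
Both bounds in~\eqref{eq:energy} follow from $\frac d{d\sigma}\norm z^2=-2\tn z^2$ and $\tn z^2\ge\alpha\norm z^2$.

Let $b_0=1$, and for $j\ge1$ let $b_j^2$ be the integral of $\norm z_1^2$ over $(\frac1{8\alpha_j},\frac1{\alpha_j})\cap(0,t)$. Then $\sum b_j^2\le C$. For $\sigma\in J_j\cap(0,t]$, apply Lemma~\ref{lem:smooth} with $\varsigma=1/(8\alpha_j)$. When $j=0$, use also $\int_{\sigma-\varsigma}^\sigma\tn z^2\le\frac12e^{-2\alpha(\sigma-\varsigma)}$. Since multiplication by $C^\gamma$ functions is bounded on $H^\nu(\Omega)$, we obtain
\[
\alpha_j^{-1/2}\norm{\zeta(\sigma)}_{-1}+\alpha_j^{-1-\nu/2}\norm{\zeta(\sigma)}_\nu\le Cb_je^{-\alpha_j\sigma}.
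\]
Let $\Pi_i$ be the spectral projection of the Dirichlet Laplacian $-\Delta$ for $[\alpha_i,\alpha_{i+1})$ if $i\ge1$, and for $(0,\alpha_1)$ if $i=0$. As $\nu<\frac12$, the domain of $(-\Delta)^{\nu/2}$ is $H^\nu(\Omega)$. Hence $\norm{\Pi_i\zeta}\le C\min\{\alpha_i^{1/2}\norm\zeta_{-1},\alpha_i^{-\nu/2}\norm\zeta_\nu\}$, and so
\begin{equation}\label{eq:bands}
\norm{\Pi_i\zeta(\sigma)}\le C2^{-\nu|i-j|}b_j\,\alpha_je^{-\alpha_j\sigma}\qquad\text{for }\sigma\in J_j\cap(0,t] .
\end{equation}

Let $M$ be admissible in the definition of $\cB[F](t)$, and put $m_i^2=\tr(\Pi_i\mathcal K^*M\mathcal K\Pi_i)$, so that $\sum m_i^2\le\tr M$. Test the admissibility condition with $v=\mathcal K\xi$, where $\xi$ is a standard Gaussian vector in the finite-dimensional range of $\Pi_i$. Taking square roots and then expectations gives
\[
\sqrt{2/\pi}\;\alpha_j\int_0^te^{-\alpha_j\sigma}\norm{\Pi_i\mathcal K^*F(t-\sigma)}\,d\sigma\le m_i\qquad\text{for all }i,j .
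\]
Since $|(F,\mathcal K\zeta)|\le\sum_i\norm{\Pi_i\mathcal K^*F}\norm{\Pi_i\zeta}$, it follows from~\eqref{eq:bands} that the integral in the statement is at most
\[
C\sum_{i,j}2^{-\nu|i-j|}m_ib_j\le C(\tr M)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Final error estimates}\label{sec:final}
The histories $w-W$ and $r_0$ are measured in $L^2(\Omega)$, and $r_*$ in the norm $\norm\cdot_*$.

\begin{theorem}[$L^\infty(0,T;L^2(\Omega))$ error estimates]\label{thm:main}
Take any splitting and any $t\in[0,T]$. Under \textup{(H1)},
\begin{equation}\label{eq:mainA}
\norm{u(t)-W(t)}\le e^{-\alpha t}\norm{u_0-U^0}+\cA_1[E](t)+\cA_1[w-W](t)+\cA_0[r_0](t)+\cA_{1/2}[r_*](t).
\end{equation}
In particular, for either scheme, the basic splitting gives
\begin{equation}\label{eq:basic}
\norm{u(t)-U(t)}\le e^{-\alpha t}\norm{u_0-U^0}+\cA_1[E](t)+\cA_0[r_0](t).
\end{equation}
Under \textup{(H2)},
\begin{equation}\label{eq:mainB}
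\begin{split}
\norm{u(t)-W(t)}\le{}&e^{-\alpha t}\norm{u_0-U^0}+C\big(\cB[E](t)+\cB[w-W](t)\big)\\
&+\int_0^te^{-\alpha(t-s)}\norm{r_0}\,ds+\Big(\int_0^te^{-\alpha(t-s)}\norm{r_*}_*^2\,ds\Big)^{1/2}.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Assume (H1). Let $\phi_k$ represent the functional $g\mapsto\lambda_k^{-1/2}(g,\psi_k)$ in the completion of $L^2(\Omega)$ under $\norm\cdot_*$. By~\eqref{eq:star}, $\sum_k\lambda_k^{-1}(g,\psi_k)^2\le\norm g_*^2$, so $(\phi_k)$ is a Bessel family. So are $(\psi_k)$ and $(SL^{-1}\psi_k)$, the latter because $SL^{-1}$ is a contraction. Taking $v=\psi_k$ in~\eqref{eq:error} and integrating gives
\begin{equation}\label{eq:modes}
\begin{split}
(e(t),\psi_k)={}&e^{-\lambda_kt}(e(0),\psi_k)+\big(\lambda_kE_{\lambda_k}(t),SL^{-1}\psi_k\big)+\big(\lambda_k(w-W)_{\lambda_k}(t),\psi_k\big)\\
&+\big((r_0)_{\lambda_k}(t),\psi_k\big)+\big(\lambda_k^{1/2}(r_*)_{\lambda_k}(t),\phi_k\big)_* .
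\end{split}
\end{equation}
The triangle inequality in $\ell^2$ and Lemma~\ref{lem:dual} prove~\eqref{eq:mainA}.

Assume (H2) and $e(t)\ne0$, and let $z$ be as in Lemma~\ref{lem:stab} with $z(0)=e(t)/\norm{e(t)}$. Testing~\eqref{eq:error} at time $s$ with $z=z(t-s)$ gives
\[
\norm{e(t)}=(e(0),z(t))+\int_0^t\big((E,Sz)+(w-W,Lz)+(r_0+r_*,z)\big)\,ds .
\]
The first two terms of the integral are bounded by Lemma~\ref{lem:stab}, with $\mathcal K=S\Delta^{-1}$ and $\mathcal K=I$ respectively. The remaining terms are bounded using~\eqref{eq:energy} and~\eqref{eq:star}.
\end{proof}

Adding $\norm{W(t)-U(t)}$ and taking the supremum over $t$ bounds $\norm{u-U}_{L^\infty(0,T;L^2(\Omega))}$. By Lemma~\ref{lem:bounds}(iv), the elliptic contribution in~\eqref{eq:mainA} never exceeds the ellipsoidal radius of the set of residuals which have occurred. This last bound involves no time derivative, logarithm or Poincar\'e constant.

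The modulus in $\cB$ cannot simply be dropped from Lemma~\ref{lem:stab}. Take $L(s)=-(2+\sin ks)\Delta$, let $\psi$ be an eigenfunction of the Laplacian, and let $F(s)=\sin(ks)\psi$ for $s\le1$ and $F=0$ afterwards. As $k\to\infty$ we have $\cA_1[F](2)\to0$. However, the solution of $e_t+Le=LF$, $e(0)=0$, has a non-zero limit at $t=2$, because $\sin^2ks$ has mean $\frac12$.

Finally, the proof uses the mesh only through~\eqref{eq:star} and~\eqref{eq:rep}, with $S$ independent of time. It therefore extends to changing meshes, with $w(s)$ in the current finite element space, $W$ Lipschitz in $H^1_0(\Omega)$ and $r_*=0$. Indeed, if nodal interpolation is used, the contribution of an element $K$ to $(g,v)-a(w,v)$ is at most $C\eta_K\norm{D^2v}_{L^2(K)}$, where $\eta_K$ is the local residual indicator. By the Riesz theorem it equals $(E_K,D^2v)_{L^2(K)}$ for a matrix field with $\norm{E_K}\le C\eta_K$. Thus~\eqref{eq:rep} holds in the fixed space $L^2(\Omega)^{d\times d}$, with $S$ a multiple of $D^2$.

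\section{Behaviour of the estimators}\label{sec:behaviour}
\subsection{Comparison of accumulations}
Following~\cite{Sut}, let $c_{p,t}$ be the norm of $e^{-\alpha(t-\cdot)}$ in $L^{p'}(0,t)$, where $1/p+1/p'=1$. It increases with $t$. Lemma~\ref{lem:bounds}(i)--(iii) and H\"older's inequality give the following.

\begin{corollary}[$L^p$-type accumulations]\label{cor:lp}
Let $w=W$, and let $E$ be absolutely continuous. Throughout $[0,t]$, the right-hand sides of~\eqref{eq:mainA} and~\eqref{eq:mainB} are at most
\[
\norm{u_0-U^0}+C\Big(\norm E_{L^\infty(0,t)}+\inf_{p\ge1}c_{p,t}\norm{E'}_{L^p(0,t)}\Big)+\inf_{p\ge1}c_{p,t}\norm{r_0}_{L^p(0,t)}+\inf_{p\ge2}c_{p/2,t}^{1/2}\norm{r_*}_{L^p(0,t)},
\]
where $p=\infty$ is allowed, and $C=1$ for~\eqref{eq:mainA}.
\end{corollary}

To recover~\cite[Theorem~4.11]{Sut}, assume (H1). Let $\tilde P$ be the $L^2(\Omega)$ projection onto the finite element space without boundary conditions. Let $\bar f$ be the piecewise linear interpolant of $f$ in time, and put $\bar g=L_hU+(\tilde P-P)\bar f$. For backward Euler, take on the $n$th step
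\[
W=w=U,\qquad g=\bar g,\qquad r_0=f-f(t^n)+\bar g(t^n)-\bar g,\qquad r_*=(I-\tilde P)f(t^n).
\]
For Crank--Nicolson, put $q=-\frac12(t-t^{n-1})(t^n-t)(P\bar f-L_hU)_t$ and take
\[
W=w=U+q,\quad g=\bar g+L_hq,\quad r_0=f-\bar f-P(f-\bar f)(t^{n-1/2}),\quad r_*=(I-\tilde P)\bar f-L_hq .
\]
Both are splittings by~\eqref{eq:scheme}. The quantities $\norm E$, $\norm{E'}$ and $\norm q$ give the elliptic, space and time reconstruction terms of~\cite{Sut}, while $r_0$ and $r_*$ give the time and data terms. Hence, up to an absolute factor due to the normalisation of constants, the estimator in~\eqref{eq:mainA} is no larger than any member of that family.

The duality accumulations follow from Lemma~\ref{lem:bounds}(ii). Minkowski's inequality gives $\cC[F](t)\le C\int_0^t\norm{F(s)}(t-s)^{-1}ds$, the type of weight used in~\cite{LMP} away from the last step. Next let $F$ be linear on each step. Bound its part on the last step by Lemma~\ref{lem:bounds}(iv) with $m=2$. For the rest of $F$, the $j$th term of $\cC$ is at most $\min\{\alpha_jt^n,e^{-\alpha_j\tau_n}\}\sup\norm F$. Therefore
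\begin{equation}\label{eq:EJ}
\cB[F](t^n)\le C\Big(1+\log_+\frac{\min\{t^n,\alpha^{-1}\}}{\tau_n}\Big)^{1/2}\sup_{[0,t^n]}\norm F .
\end{equation}
With $W=U$, $w=U^n$, $g=f(t^n)-U_t$ and $r_0=f-f(t^n)$, this is a backward Euler estimate of the form given in~\cite{EJ}.

The gain over both families is unbounded. Take uniform steps $\tau$, fix $0\ne v_h\in V_h$, and let $U^n=(-1)^nv_h$, $f=U_t+L_hU$ and $u_0=U^0$. In the basic splitting $r_0=0$ and $E$ spans one dimension, so the estimator~\eqref{eq:basic} is at most $\sup\norm E$ for all time. At $t=1$, Corollary~\ref{cor:lp} exceeds this by a factor of order $\tau^{-1}$ for every $p$, and~\eqref{eq:EJ} by a factor of order $|\log\tau|^{1/2}$.

\subsection{Optimality of the accumulations}
Under (H1), let $\Sigma$ be the spectrum of $L$. As $\mathcal K$ runs through the contractions from $X$ to $L^2(\Omega)$, the vectors $\mathcal K^*\psi_k$ run through all Bessel families. Lemma~\ref{lem:dual} thus gives the identity
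\[
\cA_\theta[F](t)=\sup_{\norm{\mathcal K}\le1}\Big\|L^\theta\int_0^te^{-(t-s)L}\mathcal KF(s)\,ds\Big\|
\]
for every operator $L$ and every history $F$. We now show that genuine finite element computations come within a constant of this supremum. In the next theorem $\Cell$ is an absolute constant, since $\norm{D^2v}\le\norm{\Delta v}$ on convex domains. We put $c_0=1/(51\,\Cell)$.

\begin{theorem}[Optimality for every history]\label{thm:optimal}
Let $L=-\Delta$ on $\Omega=(0,1)\times(0,\ell)$, with $\ell\in\mathbb N$, and let $\Sigma$ be its spectrum. Fix a time partition, either of the schemes~\eqref{eq:scheme}, $t\in(0,T]$ and $\kappa\in(0,1)$. Let $F:[0,T]\to\mathbb R^m$ be continuous and linear on each step. Let $G:[0,T]\to\mathbb R^m$ be polynomial on each step and vanish at the collocation times.

Then, for bilinear elements on every sufficiently fine uniform mesh of squares, there are data $f$ and $u_0=U^0$ for which the histories $E$ and $r_0$ of the basic splitting have the same Gram functions as $F$ and $G$, and
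\[
\norm{u(t)-U(t)}^2\ge\kappa\big(c_0^2\,\cA_1[E](t)^2+\cA_0[r_0](t)^2\big).
\]
The same holds with $\Sigma=[\pi^2,\infty)$ if $\ell$ is sufficiently large, depending on $F$, $G$, $t$ and $\kappa$.
\end{theorem}
\begin{proof}
Fix $\kappa'\in(\kappa,1)$. By Lemma~\ref{lem:dual} there are Bessel families $(\phi_k)$ and $(\phi_k')$ in $\mathbb R^m$, indexed by finitely many eigenfunctions, such that
\begin{equation}\label{eq:near}
\sum_k(\lambda_kF_{\lambda_k}(t),\phi_k)^2\ge\kappa'\cA_1[F](t)^2,\qquad\sum_k(G_{\lambda_k}(t),\phi_k')^2\ge\kappa'\cA_0[G](t)^2 .
\end{equation}
This also holds for $\Sigma=[\pi^2,\infty)$ and large $\ell$. Indeed, $F_\lambda$ and $G_\lambda$ are continuous in $\lambda$, and any finite subset of $\Sigma$ is approximated by distinct eigenvalues $\pi^2(1+j^2/\ell^2)$ as $\ell\to\infty$.

Append to $(\phi_k)$ the columns of $(I-\sum\phi_k\otimes\phi_k)^{1/2}$, assigning them to $m$ further eigenfunctions, and do the same for $(\phi_k')$. This preserves~\eqref{eq:near} and gives
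\begin{equation}\label{eq:parseval}
\sum_k\phi_k\otimes\phi_k=\sum_k\phi'_k\otimes\phi'_k=I .
\end{equation}

Take $\psi_k$ to be a multiple of $\sin(a_kx_1)\sin(b_kx_2)$, and put $\vartheta_k=(a_k^4+b_k^4)/\lambda_k^2\in[\frac12,1]$. Let $\delta$ be the side of the squares, and $\chi_k$ the normalised nodal interpolant of $\psi_k$. For small $\delta$, the orthogonality of discrete sines shows that our finitely many $\chi_k$ are orthonormal, and that $(\chi_i,\psi_k)=0$ for $i\ne k$. Moreover $(\chi_k,\psi_k)\to1$ as $\delta\to0$, and $L_h\chi_k=\lambda_{h,k}\chi_k$ with
\[
\lambda_{h,k}=\frac6{\delta^2}\Big(\frac{1-\cos a_k\delta}{2+\cos a_k\delta}+\frac{1-\cos b_k\delta}{2+\cos b_k\delta}\Big)=\lambda_k+\frac{\delta^2}{12}\vartheta_k\lambda_k^2+O(\delta^4).
\]
Let $E^{(k)}$ be the elliptic residual of $g=\chi_k$, $w=\chi_k/\lambda_{h,k}$. Bilinear functions are harmonic, so its element component is $2\Cell\delta^2\chi_k$. On vertical edges $[\nabla w]=2\delta^{-1}(1-\cos a_k\delta)w$, and on horizontal edges the same holds with $b_k$. Hence the $E^{(k)}$ are orthogonal, and
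\[
\norm{E^{(k)}}^2=\Cell^2\,\delta^4\big(4+\vartheta_k+o(1)\big).
\]
By~\eqref{eq:rep}, $(E^{(i)},SL^{-1}\psi_k)=(\lambda_k^{-1}-\lambda_{h,i}^{-1})(\chi_i,\psi_k)$. This vanishes for $i\ne k$. For $i=k$ it equals $\delta^2(\vartheta_k/12+o(1))$, which we write as $\beta_k\norm{E^{(k)}}$. Since $12\sqrt{4+\vartheta}/\vartheta<51$ on $[\frac12,1]$, we have $\beta_k\ge c_0$ for small $\delta$.

Now set
\[
g=\sum_k(F,\phi_k)\frac{\chi_k}{\norm{E^{(k)}}},\qquad U=L_h^{-1}g,\qquad r_0=\pm\sum_k(G,\phi_k')\chi_k,\qquad f=U_t+g+r_0,
\]
and $u_0=U(0)$. Then $U$ solves the scheme, because $r_0$ vanishes at the collocation times. As $f$ takes values in $V_h$, these $g$ and $r_0$ form the basic splitting. By~\eqref{eq:parseval} the Gram functions are as required. Finally,~\eqref{eq:modes} reads
\[
(e(t),\psi_k)=\beta_k(\lambda_kF_{\lambda_k}(t),\phi_k)\pm(\chi_k,\psi_k)(G_{\lambda_k}(t),\phi_k').
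\]
Square and sum over $k$, choosing the sign so that the sum of the cross terms is non-negative. The result follows from~\eqref{eq:near}.
\end{proof}

Consider any estimator which depends on the computation only through the time partition and the two Gram functions, and which is reliable for these problems. By the theorem, it is at least $(1+c_0^{-2})^{-1/2}$ times the estimator~\eqref{eq:basic}, for every such pair $F,G$. When $F=0$ the factor is one.

If only the norms of the elliptic residuals are retained, the best accumulation is $\cC$. By Lemma~\ref{lem:bounds}(ii) it is valid under both hypotheses, and it cannot be improved even for the heat equation.

\begin{proposition}[Optimality for scalar indicators]\label{prop:scalar}
Let $L=-\Delta$ on the unit square and $\alpha=2\pi^2$. Let $\eta:[0,t]\to[0,\infty)$ be continuous, and let $b<\cC[\eta](t)$. For either scheme there are a bilinear discretisation and data with $u_0=U^0$, $r_0=0$ and $\norm{E(s)}\le\eta(s)$ on $[0,t]$, such that $\norm{u(t)-U(t)}\ge c_0b/5$.
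\end{proposition}
\begin{proof}
Put $m_i=\alpha_i\int_{J_i\cap(0,t)}e^{-\alpha_i\sigma}\eta(t-\sigma)\,d\sigma$. On $J_i$, the ratio of $\alpha_je^{-\alpha_j\sigma}$ to $\alpha_ie^{-\alpha_i\sigma}$ is at most $4^ne^{-(4^n-1)/4}$ if $n=j-i\ge0$, and at most $4^ne$ if $n<0$. These numbers sum over $n\in\mathbb Z$ to less than $5$. Young's convolution inequality gives $\cC[\eta](t)\le5\norm{(m_i)}_{\ell^2}$.

Choose $m$ so that $(\sum_{i<m}m_i^2)^{1/2}>b/5$. Let $F(t-\sigma)=\eta(t-\sigma)\mathbf e_i$ on $J_i$ for $i<m$, with $\mathbf e_i$ orthonormal in $\mathbb R^m$, and let $F=0$ elsewhere. Then $(\alpha_iF_{\alpha_i}(t),\mathbf e_i)=m_i$. Approximating in $L^1$, we may replace $F$ by a continuous piecewise linear function with $\norm F\le\eta$ and $(\sum_{i<m}(\alpha_iF_{\alpha_i}(t),\mathbf e_i)^2)^{1/2}>b/5$. Each $\alpha_i=\pi^2(4^i+4^i)$ is an eigenvalue, so Lemma~\ref{lem:dual} gives $\cA_1[F](t)>b/5$. Apply Theorem~\ref{thm:optimal} with $G=0$ and $\kappa$ close to one.
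\end{proof}

\subsection{Implementing the optimal accumulations}
It is not necessary to store the history. Let $\Sigma=[\alpha,\infty)$, fix integers $j_*,k_*\ge1$, and put $\beta_j=2^j\alpha$. For $1\le j\le j_*$ and $0\le k<k_*$, store the solutions of
\[
m_{j,k}'=\beta_j(m_{j,k-1}-m_{j,k}),\qquad m_{j,k}(0)=0,\qquad m_{j,-1}=F .
\]
For piecewise polynomial $F$, these are updated exactly by linear combinations of vectors.

\begin{proposition}[Evaluation with bounded storage]
Let $F$ be a history which is a polynomial of degree $p$ on $(t^{n-1},t^n]$. Let $Y$ consist of the point $\beta_{j_*}^{\theta-1}F(t^n)$ and the arcs
\[
\Big\{\beta_j^{\theta-1}(1-q)^\theta\sum_{k=0}^{k_*-1}q^km_{j,k}(t^n):0\le q\le\tfrac12\Big\},\qquad1\le j\le j_* .
\]
Then, with $C_p$ depending only on $p$,
\[
\big|\cA_\theta[F](t^n)-\Gamma(Y)\big|\le\alpha^{\theta-1}\Big(2^{1-k_*}\sqrt{j_*}+\frac{C_p}{2^{j_*}\alpha\tau_n}\Big)\sup_{[0,t^n]}\norm F .
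\]
\end{proposition}
\begin{proof}
Normalise so that $\sup\norm F=1$, and extend $F$ by zero to negative times. We have
\[
m_{j,k}(t^n)=\beta_j\int_0^\infty e^{-\beta_j\sigma}\frac{(\beta_j\sigma)^k}{k!}F(t^n-\sigma)\,d\sigma .
\]
We use this formula for all $k\ge0$; it shows that $\norm{m_{j,k}}\le1$. For $\lambda=(1-q)\beta_j\in[\beta_{j-1},\beta_j]$, expanding $e^{q\beta_j\sigma}$ shows that $\lambda^\theta F_\lambda(t^n)$ is given by the formula for the $j$th arc with $k_*=\infty$. By~\eqref{eq:rules}, the set of all truncation errors has ellipsoidal radius at most $\alpha^{\theta-1}2^{1-k_*}\sqrt{j_*}$.

For $\lambda\ge\beta_{j_*}$, we have
\[
\lambda^\theta F_\lambda(t^n)=\lambda^{\theta-1}F(t^n)+\lambda^{\theta-1}\int_0^\infty\lambda e^{-\lambda\sigma}\big(F(t^n-\sigma)-F(t^n)\big)\,d\sigma .
\]
The first term lies on the segment from $0$ to $\beta_{j_*}^{\theta-1}F(t^n)$, and reaches its end. In the second, Markov's inequality gives $\norm{F(t^n-\sigma)-F(t^n)}\le C_p\sigma/\tau_n$, and $\lambda e^{-\lambda\sigma}\le\sigma^{-1}e^{-\beta_{j_*}\sigma/2}$. By~\eqref{eq:rules}, these remainders have radius at most $2C_p\alpha^{\theta-1}/(\beta_{j_*}\tau_n)$. The subadditivity of $\Gamma$ completes the proof.
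\end{proof}

If all steps are at least $\tau$, the bracket is made smaller than $\varepsilon$ by taking $j_*=O(\log(2+1/(\varepsilon\alpha\tau)))$ and $k_*=O(\log(2+j_*/\varepsilon))$, independently of $T$. The set $Y$ spans at most $j_*k_*+1$ dimensions. Once the Gram matrix of the stored vectors is formed, $\Gamma(Y)^2$ is the value of a convex problem whose size does not depend on the mesh. It need not be solved exactly: any positive definite $M$ with $(M^{-1}y,y)\le1$ on $Y$ gives an upper bound, and on each arc this is a polynomial inequality in one variable. Between the nodes, one can restart Theorem~\ref{thm:main} at $t^{n-1}$ and use Lemma~\ref{lem:bounds}(i) and (iv) on the current step.

\section{Conclusions}\label{sec:conclusions}
For time-independent coefficients, the best way to accumulate a residual with a given Gram function is the ellipsoidal radius of its exponential moving averages. The $L^p$-type and duality accumulations are upper bounds for this quantity. With a modulus inside the averages, the estimate holds uniformly in time for coefficients with no time regularity.

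The optimality proved here is a worst-case statement for each prescribed history, realised with bilinear elements. It is not a lower bound for the error of every individual computation; see~\cite{Sme} for recent results of that kind in the energy norm. For time-dependent coefficients we have identified the best accumulation of the norms of the elliptic residuals, but we do not claim that $\cB$ is optimal for every Gram function.

\end{document}
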